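\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Li}{Li}

\title{Random polytopes in a polytope and multiple polylogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer Klee's question on the expected volume of a random simplex for every convex polytope, in every dimension $d$. This expectation, the higher moments, and the expected volume of the convex hull of any number of random points are linear combinations of finitely many multiple polylogarithm values of weight at most $d-1$. The combinations are given by an algorithm.
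\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K\subset\R^d$ be a convex body of volume $V$, with $d\ge2$, and let $X_1,X_2,\dots$ be independent uniform points in $K$. We write $V_n$ for the volume of the convex hull of $X_1,\dots,X_n$, and $p_n$ for the probability that all these points are vertices of the hull. Sylvester's problem asks for
$$p_{d+2}=1-(d+2)\,\E V_{d+1}/V,$$
and Klee \cite{klee} asked in 1969 for the value of $\E V_{d+1}$ for a given body in higher dimension. Exact answers are known in the following cases.
\begin{itemize}
\item[(i)] Ellipsoids in any dimension (Kingman \cite{kingman}).
\item[(ii)] Convex polygons, for any number of points (Buchta \cite{buchta}).
\item[(iii)] The tetrahedron (Buchta and Reitzner \cite{br}, Mannion \cite{mannion}) and the cube (Zinani \cite{zinani}), where $\E V_4/V$ is respectively
$$\frac{13}{720}-\frac{\pi^2}{15015}\qquad\text{and}\qquad\frac{3977}{216000}-\frac{\pi^2}{2160}.$$
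For the tetrahedron, \cite{br} treats any number of points.
\item[(iv)] Further polyhedra and selected polytopes of dimensions $4$, $5$ and $6$, together with some higher moments (Beck \cite{beck}).
\end{itemize}
Each value in (iii) and (iv) comes from a separate computation. To our knowledge, no result ensures that such a computation can be completed for an arbitrary polytope of arbitrary dimension, or says which constants it will produce. We settle these two points.

The constants are the iterated integrals
$$I(a_1,\dots,a_k)=\int_{0<t_1<\dots<t_k<1}\frac{\dd t_1}{t_1-a_1}\cdots\frac{\dd t_k}{t_k-a_k},$$
where the \emph{letters} $a_j$ lie in $\R\setminus(0,1)$, with $a_1\ne0$ and $a_k\neq1$. The integer $k$ is the weight, and the empty integral is $1$. These are values of multiple polylogarithms, continued analytically if necessary:
\begin{align*}
\Li_{s_1,\dots,s_r}(z_1,\dots,z_r)&=\sum_{n_1>\dots>n_r\ge1}\prod_{j=1}^r\frac{z_j^{n_j}}{n_j^{s_j}}\\
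&=(-1)^rI\Big(\frac1{z_1\cdots z_r},\{0\}^{s_r-1},\dots,\frac1{z_1},\{0\}^{s_1-1}\Big).
\end{align*}
Fix a subfield $F$ of $\R$. For a finite set $\Sigma\subset F\setminus(0,1)$, let $\cL_w(\Sigma)$ be the $F$-span of the integrals of weight at most $w$ with letters in $\Sigma$. It has finite dimension, and the shuffle product gives $\cL_v(\Sigma)\cL_w(\Sigma)\subset\cL_{v+w}(\Sigma)$.

\begin{theo}\label{main}
Let $K$ be a $d$-dimensional convex polytope with vertices in $F^d$. There is a finite set $\Sigma\subset F\setminus(0,1)$, depending only on $K$, such that
$$\E V_n\in\cL_{d-1}(\Sigma)\quad(n\ge d+1),\qquad \E V_{d+1}^k\in\cL_{d-1}(\Sigma)\quad(k=1,2,\dots).$$
If $F$ is a number field, then $\Sigma$ and these linear combinations can be computed.
\end{theo}

\begin{remark}
$(1)$ One finite list of constants serves for all $n$ and $k$. In dimension $3$ they have weight at most $2$, so logarithms and dilogarithms suffice for every convex polyhedron.

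$(2)$ We do not claim that the weight $d-1$ is always attained, or that the values are irrational. In the plane they lie in $F$, by (ii). This fails in dimension $3$, by (iii).
\end{remark}

\begin{coro}\label{cor}
The space $\cL_{d-1}(\Sigma)$ contains $p_{d+2}$, $p_{d+3}$ and, for every $n$, the expected number of vertices of the convex hull of $X_1,\dots,X_n$. If $d=3$, we may choose $\Sigma$ so that it also contains $\E V_5^2$ and $p_7$.
\end{coro}

For the cross-polytope the letters can be taken independent of the dimension. Let $\cZ_w$ denote $\cL_w(\{0,1,-1\})$ with $F=\Q$. It is spanned by the alternating multiple zeta values of weight at most $w$.

\begin{theo}\label{cross}
For $K=\{|x_1|+\dots+|x_d|\le1\}$, all the quantities in Theorem~\ref{main} and Corollary~\ref{cor} belong to $\cZ_{d-1}$.
\end{theo}

The expectation $\E V_n$ is an integral in $nd$ variables whose integrand changes form along determinantal hypersurfaces. The first step, in Section~\ref{sec2}, replaces it with an integral over the $d$-dimensional space of hyperplanes. This is the classical Blaschke--Petkantschin method, used for polytopes in \cite{br} and \cite{beck}. The new integrand is piecewise rational, with denominators that are products of linear forms and depend only on the direction of the hyperplane. One integration is therefore polynomial, which accounts for the weight $d-1$.

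The remaining integrals have poles on the boundary of their domains, of orders growing with $n$. They are covered by the following statement.

\begin{theo}\label{integ}
Let $\Omega\subset\R^m$ be a nonempty intersection of finitely many open half-spaces defined over $F$. Let $L_1,\dots,L_N$ be affine functions over $F$ with no zero in $\Omega$. There is a finite set $\Sigma\subset F\setminus(0,1)$ such that $\int_\Omega R\dd x\in\cL_m(\Sigma)$ for every $R\in F[x,1/L_1,\dots,1/L_N]$ that is integrable on $\Omega$.
\end{theo}

The polylogarithmic nature of such integrals is known: see Aomoto \cite{aomoto} for logarithmic forms, and Brown's method of linear reduction \cite{brown}. We give a direct proof in Section~\ref{sec4}, since we need the field of definition and the independence of $\Sigma$ from $R$. It splits the integrand into partial fractions, lowers the dimension through boundary terms, and takes the constant term of a logarithmic expansion. This scheme was used for multiple series by Cresson, Fischler and Rivoal \cite{cfr}.

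\section{Links with integrals over hyperplanes}\label{sec2}

\subsection{A change of variables}
Write points of $\R^d$ as $x=(y,z)$, with $y\in\R^{d-1}$. For $(u,c)\in\R^{d-1}\times\R$, put
$$h(x)=z-u\cdot y-c,\qquad K^\pm=\{x\in K:\pm h(x)\ge0\},\qquad S=\{y:(y,u\cdot y+c)\in K\}.$$
Thus $S$ is the projection of the section of $K$ by the hyperplane $h=0$. Let $D=D(y_1,\dots,y_d)$ be the determinant with rows $(1,y_i)$. For fixed $y_1,\dots,y_d$, the linear map $(u,c)\mapsto(z_i=u\cdot y_i+c)_{1\le i\le d}$ has determinant $\pm D$. Hence, for every integrable $\phi$,
\begin{equation}\label{bp}
\int_{K^d}\phi\dd x_1\cdots\dd x_d=\int_{\R^d}\Big(\int_{S^d}\phi\,|D|\dd y_1\cdots\dd y_d\Big)\dd u\dd c.
\end{equation}

\subsection{Integral representations}
We define the following functions of $(u,c)$:
$$A_k^\pm=\int_{K^\pm}|h|^k\dd x,\qquad M_k=\int_{S^d}|D|^k\dd y,\qquad M^*=\int_{S^d}D^2\sum_{i=1}^d(u\cdot y_i+c)\dd y.$$
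Let $V'_{d+1}$ be the volume of the simplex with vertices $X_1,\dots,X_d,X_{d+2}$.

\begin{prop}\label{rep}
For $n\ge d+1$ and $k\ge1$ we have, with absolutely convergent integrals,
\begin{align}
\E V_n&=\frac{\binom nd}{d!\,V^n}\int_{\R^d}M^*\big((A_0^-)^{n-d}-(A_0^+)^{n-d}\big)\dd u\dd c,\label{r1}\\
\E V_{d+1}^k&=\frac1{d!^k\,V^{d+1}}\int_{\R^d}M_{k+1}\,(A_k^++A_k^-)\dd u\dd c,\label{r2}\\
\E V_{d+1}V'_{d+1}&=\frac1{d!^2\,V^{d+2}}\int_{\R^d}M_3\,(A_1^++A_1^-)^2\dd u\dd c.\label{r3}
\end{align}
\end{prop}

Formula \eqref{r2} is Beck's section integral \cite{beck} in other coordinates.

\begin{proof}
Almost surely, the facets of the convex hull are simplices and none is vertical. Then $V_n$ is the sum of $\int z\dd y$ over the upper facets, minus the same sum over the lower facets. On the simplex spanned by $X_1,\dots,X_d$, this integral is $|D|(z_1+\dots+z_d)/d!$. Given these $d$ points, the simplex is an upper facet with probability $(A_0^-/V)^{n-d}$ and a lower facet with probability $(A_0^+/V)^{n-d}$. Summing over the $\binom nd$ subsets and applying \eqref{bp} gives \eqref{r1}.

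The simplex spanned by $X_1,\dots,X_d$ and a point $x$ has volume $|D|\,|h(x)|/d!$. Integrating first over the last one or two points gives \eqref{r2} and \eqref{r3}. In each case \eqref{bp} is applied to a bounded function, so the convergence is absolute.
\end{proof}

\section{Two instructive cases}\label{sec3}

\subsection{The square}
Take $K=[0,1]^2$ and $k=1$ in \eqref{r2}. If $s$ is the length of $S$, then $M_2=s^4/6$. By symmetry, the slopes $0<u<1$ contribute a quarter of the total. For these slopes the line passes through a vertex when $c$ is $-u$, $0$, $1-u$ or $1$. With $A=A_1^++A_1^-$, we find
\begin{align*}
s&=\frac{u+c}u,& A&=\frac{1-u}2-c+\frac{(u+c)^3}{3u}&&(-u<c<0),\\
s&=1,& A&=\frac14+\frac{u^2}{12}+\Big(c-\frac{1-u}2\Big)^2&&(0<c<1-u),
\end{align*}
and the third interval is symmetric to the first. The integrals of $s^4A$ over the two regions are $11/288$ and $11/72$. We recover the classical value
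$$\E V_3=\frac13\Big(2\cdot\frac{11}{288}+\frac{11}{72}\Big)=\frac{11}{144}.$$
Note that the integrand is piecewise polynomial in $c$, and that its pole $u=0$ is the direction of an edge. Both features persist in general.

\subsection{Polygons}
In the plane, a line can be parametrized by the points where it meets the boundary, and then there are no poles at all. We will apply this to the plane sections of a polyhedron.

\begin{prop}\label{polygon}
Fix $s\ge3$ and $k\ge0$. For a convex polygon $S$ with vertices $P_1,\dots,P_s$ in counterclockwise order, $\int_{S^3}|D(y_1,y_2,y_3)|^k\dd y$ is a polynomial with rational coefficients in the coordinates of the $P_i$.
\end{prop}

\begin{proof}
Put $e_i=P_{i+1}-P_i$, and write $[\cdot,\cdot]$ for the determinant of two vectors. For almost all $(y_1,y_2)$, the line from $y_1$ to $y_2$ enters $S$ at $A=P_i+\sigma e_i$ and leaves it at $B=P_j+\tau e_j$, with $i\ne j$ and $0<\sigma,\tau<1$. With $w=B-A$, we have $y_1=A+\alpha w$ and $y_2=A+\beta w$, where $0<\alpha<\beta<1$. By convexity $[e_i,w]$ and $[w,e_j]$ are positive, and
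$$\dd y_1\dd y_2=(\beta-\alpha)[e_i,w][w,e_j]\dd\sigma\dd\tau\dd\alpha\dd\beta,\qquad |D|=(\beta-\alpha)\,|[w,y_3-A]|.$$
The last determinant is negative inside the polygon $AP_{i+1}\dots P_jB$ and positive inside $BP_{j+1}\dots P_iA$. Triangulating these polygons from $A$ shows that the integral over $y_3$ is a polynomial in $\sigma,\tau,\alpha,\beta$ and the vertices. It remains to integrate this polynomial and sum over $i\neq j$.
\end{proof}

\section{Proof of Theorem \ref{integ}}\label{sec4}

The terms of a partial fraction decomposition of an integrable function need not be integrable. We therefore work first with compact polytopes that avoid the poles and depend on a parameter $t$. We pass to the limit in Section~\ref{limit}.

\subsection{Decomposition into elementary fractions}
Let $L_1,\dots,L_N$ be nonzero affine functions of $(t,x)\in\R\times\R^m$ over $F$, and put $\cR=F[t,x,1/L_1,\dots,1/L_N]$. An \emph{elementary fraction} is a product $y_1^{e_1}\cdots y_m^{e_m}$ with integer exponents, subject to three conditions:
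\begin{itemize}
\item each $y_j$ is one of $L_1,\dots,L_N,x_1,\dots,x_m$;
\item $(t,y_1,\dots,y_m)$ is a system of affine coordinates;
\item $e_j<0$ only if $y_j$ is one of the $L_i$.
\end{itemize}

\begin{lem}\label{pf}
There is a nonzero $g\in F[t]$, split over $F$, such that every element of $\cR$ is an $F[t,1/g]$-linear combination of elementary fractions.
\end{lem}

\begin{proof}
Call $C\subset\{1,\dots,N\}$ a circuit if the linear parts in $x$ of the $L_i$, $i\in C$, form a minimal dependent family. For each circuit, fix a relation $\sum_{i\in C}c_iL_i=g_C(t)$ with $c_i\in F^\times$ and $\deg g_C\le1$. Let $g$ be the product of the nonzero $g_C$.

Consider a term $p/(L_1^{n_1}\cdots L_N^{n_N})$, where $p\in F[t,1/g][x]$, such that $n_i>0$ for all $i$ in some circuit $C$. Put $i_0=\max C$. Multiply the term by
$$1=\sum_{i\in C}\frac{c_iL_i}{g_C}\quad\text{if }g_C\ne0,\qquad 1=-\sum_{i\in C\setminus\{i_0\}}\frac{c_iL_i}{c_{i_0}L_{i_0}}\quad\text{if }g_C=0.$$
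Each resulting term has a lexicographically smaller vector of nonnegative exponents, so the process terminates. The factors left in any denominator then have independent linear parts in $x$. Complete them with some of the $x_j$ to coordinates $(t,y)$, and expand the numerator in these coordinates.
\end{proof}

\subsection{Notation}
Let $a<b$ be in $F$, and let $T\subset F$ be a finite set containing $a$ and $b$. Let $J$ be a component of $(a,b)\setminus T$, with midpoint $t_0$. For a word $\alpha=\alpha_1\dots\alpha_k$ with letters in $T$, write $\alpha^-=\alpha_1\dots\alpha_{k-1}$ and define on $J$
$$G_\emptyset=1,\qquad G_\alpha(t)=\int_{t_0}^t\frac{G_{\alpha^-}(s)}{s-\alpha_k}\dd s.$$
Let $\cH_w(J,T,\Sigma)$ be the span of the functions $\gamma\,r(t)\,G_\alpha(t)$ with
$$\gamma\in\cL_j(\Sigma),\qquad r\in F[t,(t-\tau)^{-1}:\tau\in T],\qquad j+k\le w.$$
A \emph{set} of functions on $(a,b)$ has \emph{weight at most $w$} if there is a single pair $(T,\Sigma)$ such that all its members belong to $\cH_w(J,T,\Sigma)$ on every component $J$.

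\begin{lem}\label{one}
Let $\mathcal F$ be a set of functions of weight at most $w$, with associated pair $(T,\Sigma)$.
\begin{itemize}
\item[(i)] One may enlarge $T$, at the cost of enlarging $\Sigma$.
\item[(ii)] If $f\in\mathcal F$, then $\int_{t_0}^tf$ belongs to $\cH_{w+1}(J,T,\Sigma)$ on each $J$.
\item[(iii)] There is a finite set $\Sigma'$ such that every finite limit of an $f\in\mathcal F$ at an endpoint of a component $J$ lies in $\cL_w(\Sigma')$.
\end{itemize}
\end{lem}

This lemma is proved at the end of the next subsection. By (i), the $F[t,1/g]$-span of finitely many sets of weight at most $w$ again has weight at most $w$, for any nonzero $g$ split over $F$.

\subsection{The integration algorithm}
Let $P\subset\R\times\R^m$ be a compact convex polytope defined over $F$, with slices $P_t=\{x:(t,x)\in P\}$. Assume that no $L_i$ vanishes on $\{t\}\times P_t$ for $a<t<b$. For $R\in\cR$, put
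$$f_R(t)=\int_{P_t}R(t,x)\dd x.$$

\begin{prop}\label{alg}
The set $\{f_R:R\in\cR\}$ has weight at most $m$ on $(a,b)$.
\end{prop}

\begin{proof}
We use induction on $m$. If $m=0$, then $f_R$ is $R$ times the indicator function of an interval, and the assertion is clear.

Let $m\ge1$, and replace $P$ with its intersection with the slab $a\le t\le b$. We may assume that $P$ has interior points, since otherwise all the $f_R$ vanish outside one value of $t$. We include in $T$ the $t$-coordinates of the vertices of $P$.

Let $Q$ be a facet of $P$ on which $t$ is not constant. Choose an affine equation $\ell_Q=0$ for $Q$ over $F$, with $\ell_Q\ge0$ on $P$, and a variable $x_j$ whose coefficient $\nu$ in $\ell_Q$ is nonzero. Let $f_{Q,R}(t)$ be $|\nu|^{-1}$ times the integral of $R$ over $Q_t$ with respect to the other $m-1$ variables. By induction, the set of all $f_{Q,R}$ has weight at most $m-1$.

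Let $\xi=\xi_0\partial_t+\sum_j\xi_j\partial_{x_j}$ be a constant vector field over $F$. Apply the divergence theorem to $R\xi$ on the part of $P$ between two slices, and differentiate with respect to the upper one. For $t\notin T$, this gives
\begin{equation}\label{stokes}
f_{\xi(R)}(t)=\xi_0f_R'(t)-\sum_Q\xi(\ell_Q)\,f_{Q,R}(t),\qquad \xi(\ell_Q)\in F.
\end{equation}
By Lemma~\ref{pf}, it suffices to treat the elementary fractions $R=y_1^{e_1}\cdots y_m^{e_m}$. There are two cases.

\subsubsection{First case: some $e_j$ differs from $-1$}
Take $\xi=\partial/\partial y_j$ in the coordinates $(t,y)$, so that $\xi_0=0$. Then $R=\xi(R_1)$ with $R_1=y_jR/(e_j+1)\in\cR$. By \eqref{stokes}, $f_R$ is an $F$-linear combination of the $f_{Q,R_1}$. The set of these $f_R$ therefore has weight at most $m-1$.

\subsubsection{Second case: all the $e_j$ equal $-1$}
There are only finitely many such $R$. Take $\xi=\partial/\partial t$ in the coordinates $(t,y)$, so that $\xi_0=1$ and $\xi(R)=0$. By \eqref{stokes}, $f_R'$ has weight at most $m-1$. By Lemma~\ref{one}(ii), $f_R-f_R(t_0)$ has weight at most $m$ on each component $J$.

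It remains to treat the finitely many constants $f_R(t_0)$. We may assume that $P_{t_0}$ is nonempty. Regard it as a polytope in $\R\times\R^{m-1}$, with $x_1$ as parameter. It is defined over $F$, and no $L_i(t_0,\cdot)$ vanishes on it. The integral of $R(t_0,\cdot)$ over its slices is thus a bounded function of $x_1$, of weight at most $m-1$ by induction. By Lemma~\ref{one}(ii), its primitives on the components have weight at most $m$, and they have finite limits at the endpoints. Lemma~\ref{one}(iii) now gives $f_R(t_0)\in\cL_m(\Sigma')$ for some finite $\Sigma'$. We add these finitely many letters to $\Sigma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{one}]
(i) Let $t_1\neq t_0$ be the midpoint of a new component contained in $J$. By composition of paths, $G_\alpha$ is a sum of iterated integrals based at $t_1$, multiplied by constants $G_\beta(t_1)$, with the lengths adding up to that of $\alpha$. These constants are integrals $I$ with letters $(\tau-t_0)/(t_1-t_0)$, where $\tau$ belongs to the original set $T$. Such letters lie in $F\setminus[0,1]$.

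(ii) Write $r=\rho'+\sum_{\tau\in T}c_\tau/(t-\tau)$, with $c_\tau\in F$ and $\rho$ in the same ring as $r$. This settles the case of the empty word. Otherwise
$$\int_{t_0}^trG_\alpha=\sum_\tau c_\tau G_{\alpha\tau}+\rho\,G_\alpha-\int_{t_0}^t\frac{\rho(s)}{s-\alpha_k}\,G_{\alpha^-}(s)\dd s,$$
and we conclude by induction on the length $k$.

(iii) Let $e\in T$ be an endpoint of $J$. Put $\varepsilon=(t-e)/(t_0-e)$, so that $G_e=\log\varepsilon$, and let $\Sigma_e=\{(\tau-t_0)/(e-t_0):\tau\in T\}$. This set is disjoint from $[0,1)$. We claim that, near $e$, every $G_\alpha$ of length $k$ is a polynomial in $\log\varepsilon$ whose coefficients are convergent power series in $\varepsilon$ with coefficients in $\cL_k(\Sigma_e)$.

We use induction on $k$, and then on the number $j$ of letters $e$ at the end of $\alpha$. If $j=0$, integrate the expansion of $G_{\alpha^-}/(t-\alpha_k)$ term by term. The constant of integration $G_\alpha(e)$ is a convergent integral $I$ with letters in $\Sigma_e$. If $j\ge1$, the shuffle product expresses $G_{\alpha^-}G_e-jG_\alpha$ as a sum of functions $G_\beta$ of length $k$ with $j-1$ final letters $e$. This proves the claim.

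Hence each $f\in\mathcal F$ has an expansion in the $\varepsilon^\nu\log^j\varepsilon$, with $\nu$ bounded below, $j$ bounded, and coefficients in $\cL_w(\Sigma\cup\Sigma_e)$. If $f$ has a finite limit, that limit is the constant coefficient. We take for $\Sigma'$ the union of $\Sigma$ and the finitely many sets $\Sigma_e$.
\end{proof}

\subsection{Poles on the boundary}\label{limit}
Let $\Omega=\{x:\ell_1(x)>0,\dots,\ell_q(x)>0\}$ be as in Theorem~\ref{integ}, and suppose first that it is bounded. Put
$$P=\{(t,x):0\le t\le1,\ \ell_j(x)\ge t\text{ for all }j\}.$$
For $0<t<1$, the slice $P_t$ is a compact subset of $\Omega$, so Proposition~\ref{alg} applies. If $R$ is integrable, then $f_R(t)\to\int_\Omega R$ as $t\to0$, by dominated convergence. The theorem follows from Lemma~\ref{one}(iii).

In general, cut $\R^m$, up to a null set, into the cube $\max_i|x_i|<1$ and the $2m$ regions $\pm x_j>\max(1,\max_{i\ne j}|x_i|)$. On such a region put $x_j=\pm1/v_j$ and $x_i=v_i/v_j$ for $i\neq j$. The region becomes bounded, with $v_j>0$. The Jacobian is $v_j^{-m-1}$, and an affine function of $x$ becomes an affine function of $v$ divided by $v_j$. This reduces the theorem to finitely many instances of the bounded case. \qed

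\section{Proof of Theorem \ref{main}}\label{sec5}

\subsection{Rationality on chambers}
For a vertex $v=(y_v,z_v)$ of $K$, put $\lambda_v(u)=z_v-u\cdot y_v$, so that $h(v)=\lambda_v(u)-c$. For $v\ne v'$, the affine function $\lambda_v-\lambda_{v'}$ is not identically zero. Let
$$\cA=F\big[u,\ (\lambda_v-\lambda_{v'})^{-1}:v\ne v'\big].$$
The zero sets of these differences cut $\R^{d-1}$ into finitely many open convex \emph{chambers}. Fix a chamber $\Omega$, and number the vertices so that $\lambda_{v_1}<\dots<\lambda_{v_s}$ on $\Omega$. For $1\le j<s$, consider the convex set
$$U_j=\{(u,c):u\in\Omega,\ \lambda_{v_j}(u)<c<\lambda_{v_{j+1}}(u)\}.$$

\begin{lem}\label{rat}
On $U_j$, each of the functions $A_k^\pm$, $M_{2k}$ and $M^*$ is given by an element of the polynomial ring $\cA[c]$. If $d=3$, so is every $M_k$.
\end{lem}

\begin{proof}
On $U_j$, the hyperplane $h=0$ contains no vertex of $K$, and it always separates the same vertices. The face lattices of $K^+$, $K^-$ and the section are therefore constant. Their vertices are either vertices of $K$ or points
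$$v+\frac{c-\lambda_v}{\lambda_{v'}-\lambda_v}\,(v'-v)$$
on the edges $[v,v']$ that cross the hyperplane. All these points have coordinates in $\cA[c]$.

Take the barycentric subdivisions of $K^\pm$ and $S$, the centre of a face being the mean of its vertices. The simplices are indexed by the flags of faces, and their vertices have coordinates in $\cA[c]$. Their determinants do not vanish on the connected set $U_j$, so they have constant signs. Now the integral of a polynomial over a simplex is the absolute value of the determinant times a polynomial, with rational coefficients, in the vertices and in the coefficients of the integrand. This applies to $(\pm h)^k$ on $K^\pm$. It also applies, one variable $y_i$ at a time, to the integrands of $M_{2k}$ and $M^*$.

If $d=3$, the cyclic order and the orientation of the polygon $S$ are constant on $U_j$, and we use Proposition~\ref{polygon}.
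\end{proof}

\subsection{End of the proof}
We have $V\in F$, by triangulating $K$. If $k$ is even, $V_{d+1}^k$ is a polynomial in the random points, so $\E V_{d+1}^k\in F$ for the same reason.

Let $\Phi(u,c)$ be the integrand of \eqref{r1}, of \eqref{r2} with $k$ odd, or of \eqref{r3} with $d=3$. For $u\in\Omega$, it vanishes unless $\lambda_{v_1}\le c\le\lambda_{v_s}$, because $S$ is otherwise empty. By Lemma~\ref{rat}, it is a polynomial in $c$ over $\cA$ on each $U_j$. The limits $\lambda_{v_j}$ also belong to $\cA$. Hence
\begin{equation}\label{R}
R_\Omega(u)=\int_\R\Phi(u,c)\dd c\qquad(u\in\Omega)
\end{equation}
is an element of $\cA$. It is integrable on $\Omega$ by Fubini's theorem.

Apply Theorem~\ref{integ} with $m=d-1$ and the affine functions $\lambda_v-\lambda_{v'}$. It gives $\int_\Omega R_\Omega\in\cL_{d-1}(\Sigma_\Omega)$, where $\Sigma_\Omega$ does not depend on $n$ or $k$. We take for $\Sigma$ the union of the $\Sigma_\Omega$.

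Each step is a finite computation over $F$: finding faces and chambers, integrating polynomials, decomposing into partial fractions, and expanding to a finite order. If $F$ is a real number field, all of these can be done exactly. \qed

\subsection{Proof of Corollary \ref{cor}}
Almost surely, $j$ specified points among $X_1,\dots,X_n$ all fail to be vertices exactly when they lie in the convex hull of the others. This event has probability $\E V_{n-j}^j/V^j$. The expected number of vertices is therefore $n(1-\E V_{n-1}/V)$, and inclusion--exclusion gives
$$p_n=1+\sum_{j=1}^{n-d-1}(-1)^j\binom nj\frac{\E V_{n-j}^j}{V^j}.$$
These identities are due to Efron \cite{efron} and Buchta \cite{buchta2}. For $n\le d+3$, every term of the sum is covered by Theorem~\ref{main}.

For $d=3$ and $n=7$, the only other term is $\E V_5^2$. Five points in general position in $\R^3$ are the projections of the vertices of a $4$-simplex. The upper facets of this simplex project to a tiling of their convex hull, and so do the lower facets. Thus $2V_5$ is the sum of the volumes of the five tetrahedra, and
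$$\E V_5^2=\tfrac54\,\E V_4^2+5\,\E V_4V_4'.$$
The last expectation is \eqref{r3}, which was treated above. \qed

\section{Proof of Theorem \ref{cross}}

To control the letters we integrate one variable at a time, following Brown \cite{brown}.

\subsection{Preliminaries}
Let $G(\alpha;t)$ be the iterated integral of the forms $\dd s/(s-\alpha_j)$ from $0$ to $t$. It is extended to words beginning with $0$ by the shuffle product and the rule $G(0;t)=\log t$. We have $\partial_tG(\alpha;t)=G(\alpha^-;t)/(t-\alpha_k)$. At $t=0$, it expands in the $t^\nu\log^jt$, with coefficients that are rational polynomials in the inverses of the nonzero letters. The constant coefficient is $0$ unless $\alpha$ is empty.

\begin{lem}\label{fib}
Let $B$ be a finite set of nonzero reals with $B=-B$. Let $\beta$ be a word of length $k$ with letters in $\{0,t,-t\}\cup B$, such that $\beta_1\ne0$ and $\beta_k\ne t$. For $0<t<\min_{b\in B}|b|$, the function $I(\beta/t)$ is a sum of products $\zeta\,G(\alpha;t)$, where $\zeta\in\cZ_j$ and $\alpha$ is a word of length $k-j$ in $\{0\}\cup B$. This expression does not depend on the numerical values of the distinct letters in $B$.
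\end{lem}

\begin{proof}
If $\beta$ has no letter in $B$, then $I(\beta/t)$ is a constant in $\cZ_k$. Otherwise it tends to $0$ with $t$, since $1/(s-b/t)=O(t)$ on $[0,1]$. Put $\beta_0=0$ and $\beta_{k+1}=t$, and let $\beta^{(j)}$ be $\beta$ with its $j$-th letter removed. The differential equation of iterated integrals \cite[\S2]{goncharov} reads
$$\frac{\mathrm d}{\mathrm dt}I(\beta/t)=\sum_{j=1}^kI(\beta^{(j)}/t)\,\frac{\mathrm d}{\mathrm dt}\big(\log|\beta_{j+1}-\beta_j|-\log|\beta_{j-1}-\beta_j|\big),$$
where $\log0$ is read as $0$. A word $\beta^{(j)}$ is divergent only if $j=1$ and $\beta_2=0$, or $j=k$ and $\beta_{k-1}=t$. In these cases the two logarithms cancel and the term is absent.

Each logarithmic derivative is $0$ or $1/(t-b)$ with $b\in\{0\}\cup B$. By induction on $k$, the right side has a primitive of the required form in which all the words are nonempty. Both this primitive and $I(\beta/t)$ have constant coefficient $0$ at $t=0$, so they are equal.
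\end{proof}

\subsection{Integration over a chamber}
For the cross-polytope, the functions $\lambda_v$ are $\pm u_i$ and $\pm1$. On a chamber, the signs of the $u_i$ and the order of $|u_1|,\dots,|u_{d-1}|,1$ are fixed. Put $m=d-1$. Divide these $d$ numbers by the largest, and call the results $0<t_1<\dots<t_m<t_{m+1}=1$. If the number $1$ has rank $q$, each $u_i$ has the form $\pm t_j/t_q$, and the Jacobian is $t_q^{-d}$.

For $1\le i\le m+1$, let $\cA_i$ be the $\Q$-algebra generated by $t_i,\dots,t_m$, their inverses, and the inverses of the $t_j\pm t_l$ for $i\le j<l\le m+1$. By \eqref{R}, it suffices to show that
\begin{equation}\label{goal}
\int_{0<t_1<\dots<t_m<1}R\dd t_1\cdots\dd t_m\in\cZ_m
\end{equation}
for every integrable $R\in\cA_1$.

Let $\cW_i^w$ be the $\cA_i$-span of the products $\zeta\prod_{j=i}^mG(\alpha^{(j)};t_j)$ of total weight at most $w$. Here $\zeta$ is an alternating multiple zeta value, and $\alpha^{(j)}$ is a word in $\{0,\pm t_{j+1},\dots,\pm t_{m+1}\}$. Thus $\cW_1^0=\cA_1$ and $\cW_{m+1}^m=\cZ_m$. We claim that, for $\varphi\in\cW_i^w$, the integral $\int_0^{t_{i+1}}\varphi\dd t_i$ agrees with an element of $\cW_{i+1}^{w+1}$ wherever it converges.

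The poles in $t_i$ lie at $0$ and at the $\pm t_l$ with $l>i$. Their differences are units of $\cA_{i+1}$. The proof of Lemma~\ref{one}(ii) therefore gives a primitive $\psi\in\cW_i^{w+1}$. When the integral converges, it is the difference of the constant coefficients of $\psi$ at the two endpoints. The coefficient at $t_i=0$ belongs to $\cW_{i+1}^{w+1}$.

At the endpoint $t=t_{i+1}$, expand in $\varepsilon=1-t_i/t$ and $\log\varepsilon$, as in the proof of Lemma~\ref{one}(iii). The coefficients of $G(\alpha;t_i)$ are $\cA_{i+1}$-combinations of values $G(\beta;t)$, where $\beta$ is no longer than $\alpha$ and does not end in $t$. Removing the initial zeros with the shuffle product turns these values into combinations of products $(\log t)^pI(\beta'/t)$ of the same weight, with $\beta'$ convergent. Lemma~\ref{fib}, with $B=\{\pm t_l:l>i+1\}$, now places the constant coefficient in $\cW_{i+1}^{w+1}$. For $i=m$, note that $B$ is empty and $\log t=0$. This proves the claim.

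By Fubini's theorem, the successive inner integrals in \eqref{goal} converge almost everywhere. Applying the claim $m$ times gives \eqref{goal}. \qed

\end{document}
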